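\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\rr}{\mathbb{R}}
\newcommand{\Torus}{\mathbb{T}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\de}{\Delta}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}

\title[Stripping and Blow-up Suppression]{Stripping of aggregates and unconditional blow-up suppression in chemotaxis-fluid systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
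\begin{abstract}
We study the Patlak-Keller-Segel equation on the plane, the cylinder and the torus, coupled through buoyancy to an incompressible fluid with friction of order $\al\in[0,1]$. The endpoints are Darcy's law and the law of a film immersed in a viscous liquid. We prove that an arbitrarily weak coupling makes every solution global, whatever its mass, with a bound that depends on the initial datum only through the mass. For the viscous film on the plane, every solution decays like $1/t$. Neither a background flow nor a wall is needed. The mechanism is that a sinking aggregate is stripped of its dilute halo.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We study chemotactic cells that stir the surrounding fluid by their own weight:
\begin{equation}\label{PKSF}
\left\{\begin{aligned}
&\pa_t n+u\cdot\na n+\na\cdot(n\na c)=\de n,\qquad (\gamma-\de)c=n,\\
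&(-\de)^{\al/2}u+\na p=-g\,n\,e_2,\qquad \na\cdot u=0,\\
&n(t=0)=n_{\mathrm{in}},\qquad x=(x_1,x_2)\in\Omega .
\end{aligned}\right.
\end{equation}
The unknowns are the cell density $n\geq0$, the chemoattractant $c$, the velocity $u$ and the pressure $p$. The constant $\gamma\geq0$ is the degradation rate of the chemical, and $g$ is the strength of the coupling. After a reflection we may assume $g\geq0$. The domain $\Omega$ is $\rr^2$, $\Torus_L\times\rr$ or $\Torus_L^2$, where $\Torus_L=\rr/L\mathbb Z$. On the plane we put $L=\infty$. The chemical gradient is given by convolution with the gradient of the Green function. On the torus the mean of $n$ is subtracted in the fluid equation, and also in the chemical equation if $\gamma=0$. In all cases the fluid equation means
\begin{equation}\label{law}
u=-g\,\cS n,\qquad \widehat{\cS f}(\xi)=\frac{(-\xi_1\xi_2,\ \xi_1^2)}{|\xi|^{2+\al}}\,\widehat f(\xi),
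\end{equation}
with the symbol set to zero at $\xi=0$.

For $\al=0$, \eqref{law} is Darcy's law for a porous medium or a Hele-Shaw cell. For $\al=1$, it describes cells on a flat incompressible film immersed in a three-dimensional Stokes fluid, see \cite{Alexander,HadzicMenon}. Indeed, the bulk velocity is then the harmonic extension of $(u,0)$, and its drag on the film is a multiple of $(-\de)^{1/2}u$. The two-dimensional Stokes law is $\al=2$. Transport equations with the intermediate laws are studied in \cite{Cobb}.

When $g=\gamma=0$, the system reduces to the parabolic-elliptic Patlak-Keller-Segel (PKS) equation \cite{Patlak,KS}. The mass $M=\|n\|_{L^1}$ is conserved, and on the plane it decides the fate of the solution. Solutions with $M\leq8\pi$ are global, and all solutions with $M>8\pi$ blow up in finite time \cite{BDP,BCM,Wei}. Stable singularities are described in \cite{RS,CGMN}. W. Wang, D. Wei and Z. Zhang \cite{WWZ} recently showed that global existence for $M\leq8\pi$ persists in any sufficiently regular incompressible flow.

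Above the critical mass, a flow can prevent the blow-up. A. Kiselev and X. Xu \cite{KX} proved this for prescribed mixing flows. Shear, hyperbolic and cellular flows were treated in \cite{BH,HT,IXZ}. For flows that react to the cells, L. Zeng, Z. Zhang and R. Zi \cite{ZZZ} and S. He \cite{He} obtained global solutions of arbitrary mass for PKS-Navier-Stokes systems near a strong Couette flow on the cylinder. The paper \cite{He} is our starting point. Later work covers the whole plane \cite{CWY} and the fully parabolic system \cite{CCWZ}, and strong buoyancy replaces the background flow in \cite{HK,Hu}. Each of these results needs a parameter that is large in terms of the initial datum.

The first unconditional result is due to Z. Hu, A. Kiselev and Y. Yao \cite{HKY}. They proved that Darcy's law, with any $g\neq0$, makes all solutions global in the periodic channel $\Torus\times[0,\pi]$. A. Kiselev and N. Sarsam \cite{KiselevSarsam} extended this to more general bounded planar domains. The mechanism of \cite{HKY} is that growth of $\|n\|_{L^2}$ consumes the potential energy $\int nx_2\,dx$, of which a container holds a finite amount. There is no such budget in an unconfined fluid, where an aggregate can sink forever.

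Our main result shows that confinement is unnecessary, and that the suppression extends from Darcy's law to the viscous film.

\begin{theorem}\label{thm:main}
Let $\Omega$ be the plane, the cylinder or the torus, and let $0\leq\al\leq1$, $\gamma\geq0$, $g>0$. For every $0\leq n_{\mathrm{in}}\in L^1\cap L^\infty(\Omega)$, of any mass $M>0$, the solution to \eqref{PKSF} is global and smooth for $t>0$. For all $t>0$,
\begin{align}
\|n(t)\|_{L^\infty}&\leq C(M)\Big(\frac1t+\frac1{L^2}+g^{-\frac{2}{1-\al}}\Big) &&\text{if } 0\leq\al<1,\label{bound1}\\
\|n(t)\|_{L^\infty}&\leq C(M,g)\Big(\frac1t+\frac1{L^2}\Big) &&\text{if } \al=1.\label{bound2}
\end{align}
In particular, if $\al=1$ and $\Omega=\rr^2$, every solution decays at the rate of the heat equation.
\end{theorem}

The second theorem concerns the long-time dynamics on the plane and the optimality of these bounds.

\begin{theorem}\label{thm:long}
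Let $\Omega=\rr^2$ and $g>0$.
\begin{enumerate}
\item[(a)] If $0\leq\al<1$, every solution satisfies $\lim_{T\to\infty}\frac1T\int_0^T\|n(t)\|_{L^2}\,dt=0$.
\item[(b)] If $0\leq\al<1$, $\gamma=0$, $M>8\pi$ and $|x|^2n_{\mathrm{in}}\in L^1$, then $\limsup_{t\to\infty}t\|n(t)\|_{L^\infty}=\infty$.
\item[(c)] If $1<\al<2$, $\gamma=0$ and $M>8\pi$, there are no constants $C,t_0>0$ such that every solution of mass $M$ satisfies $\|n(t)\|_{L^\infty}\leq C/t$ at all times $t\leq t_0$ of its lifespan.
\end{enumerate}
\end{theorem}

\begin{rmk}
To the best of our knowledge, Theorem \ref{thm:main} is the first result in which an active fluid removes the $8\pi$ threshold on the plane for all data. It also appears to be the first, in any domain, in which an arbitrarily weak coupling to a viscous fluid prevents the blow-up. For $\al>0$ one should not expect a potential energy budget to suffice even in a container. Formally, an aggregate of width $\la$ sinks a distance $g\la^\al$ while its density doubles, and these distances are summable.
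\end{rmk}

\begin{rmk}
By Theorem \ref{thm:long}(b), the last term in \eqref{bound1} cannot be removed. Its exponent is dictated by scaling. By Theorem \ref{thm:long}(c), the range $\al\leq1$ is optimal for bounds that depend only on the mass. We do not prove that solutions with $\al>1$ actually blow up, and we make no claim about fluids with inertia or about cells moving in three dimensions.
\end{rmk}

Section \ref{Sect:Sketch} reduces Theorem \ref{thm:main} to two propositions. Section \ref{Sect:Fluid} contains the estimates that use the fluid law. Section \ref{Sect:Cell} proves the two propositions and Theorem \ref{thm:long}. Auxiliary facts are gathered in the appendix.

\section{Sketch of the Proof}\label{Sect:Sketch}
We begin with the scaling. If $n$ solves \eqref{PKSF} and $r>0$, then $r^2n(r^2t,rx)$ solves \eqref{PKSF} with the same mass, and
\begin{equation}\label{scaling}
g\mapsto g\,r^{\al-1},\qquad L\mapsto L/r,\qquad \gamma\mapsto r^2\gamma,\qquad \|n\|_2\mapsto r\|n\|_2 .
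\end{equation}
Hence $\la=\|n\|_2^{-1}$ is a length, which we regard as the width of the densest aggregate. Such an aggregate sinks with speed about $g\la^{\al-2}$, whereas diffusion and chemotaxis act with speed $\la^{-1}$. The ratio $g\|n\|_2^{1-\al}$ is the P\'eclet number of the aggregate. It is invariant under \eqref{scaling}, and it stays bounded below during a collapse exactly when $\al\leq1$.

The local theory is standard, and its proof is recalled in the appendix.

\begin{theorem}\label{thm:local}
Let $0\leq\al<2$ and $0\leq n_{\mathrm{in}}\in L^1\cap L^4$. There is a unique maximal mild solution $n\in C([0,T_{\max});L^1\cap L^4)$. It is nonnegative, conserves mass, and belongs to $C^\infty((0,T_{\max});H^k)$ for every $k$. If $T_{\max}<\infty$, then $\|n(t)\|_4\to\infty$ as $t\to T_{\max}$.
\end{theorem}

From now on $0\leq\al\leq1$, except in the proof of Theorem \ref{thm:long}(c). The first proposition says that small aggregates with P\'eclet number bounded below exist only for a small fraction of the time. It concerns solutions on the time interval $[0,1]$ such that
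\begin{equation}\label{normal}
L\geq32,\qquad \sup_{0\leq t\leq1}\|n(t)\|_2^2\leq L .
\end{equation}
On the plane these conditions are void.

\begin{pro}\label{pro:strip}
For all $M,g_0>0$ and $\delta\in(0,1)$ there is $K=K(M,g_0,\delta)\geq1$ such that every solution of mass $M$ on $[0,1]$ obeying \eqref{normal} satisfies
\begin{equation}\label{rare}
\Big|\Big\{t\in[0,1]:\ \|n(t)\|_2^2\geq K,\ \ g\|n(t)\|_2^{1-\al}\geq g_0\Big\}\Big|\leq\delta .
\end{equation}
\end{pro}

The idea is as follows. At most times, the Dirichlet integral of a truncation of $\log n$ is under control. In two dimensions this forces a dense core to lie inside a much wider dilute halo. The flow generated by the core is too localized to move the halo, so the core falls out of it in a small fraction of the halo's lifetime. Each abandoned halo costs dissipation, and the total dissipation is bounded by the mass.

The second proposition uses nothing about the flow except incompressibility. For a solution on $[0,T]$ and $t<T$, define
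\begin{equation}\label{Q}
Q(t)=\min_{s\geq0}\Big\{\int(n(t)-s)_+\,dx+2Ms\,(T-t)\Big\}.
\end{equation}
This is the largest mass carried at time $t$ by a set of area at most $2M(T-t)$.

\begin{pro}\label{pro:mono}
The function $Q$ is nonincreasing and takes values in $[0,M]$. Moreover, there is $L_0=L_0(M)$, and for each $K\geq1$ there is $\delta_*=\delta_*(M,K)>0$, with the following property. Suppose that $0<2r^2\leq T$, $L\geq L_0r$, and
\[
r^2\|n(T)\|_2^2\geq1,\qquad r^2\|n(t_0)\|_2^2\leq K\quad\text{for some } t_0\in[T-2r^2,T-r^2].
\]
Then $Q(T-2r^2)-Q(T-r^2/4)\geq\delta_*$.
\end{pro}

This is a quantitative, flow-independent form of the fact that planar PKS singularities are of type II \cite{NaitoSuzuki}. The use of the mass in sets of given area goes back to the symmetrization method of J. I. D\'iaz and T. Nagai \cite{DN}, which is applied to flows in \cite{WWZ}. Together, the two propositions show that a collapse loses a fixed amount of mass at every scale.

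\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $g_0=1$ if $\al<1$, and $g_0=g$ if $\al=1$. Let $K=K(M,g_0,1/2)$ and $\delta_*=\delta_*(M,K)$, and fix an integer $N>M/\delta_*$. Set
\[
\cB=\max\{4\cdot8^N,\,L_0\},\qquad T_*=\min\big\{L^2/\cB^2,\ g^{2/(1-\al)}\big\},
\]
where the second entry of the minimum is omitted if $\al=1$. We claim that
\begin{equation}\label{claim}
t\|n(t)\|_2^2<\cB\qquad\text{whenever } t<T_{\max}\text{ and } t\leq T_* .
\end{equation}
If not, let $T\leq T_*$ be the first time at which $T\|n(T)\|_2^2=\cB$, and define $Q$ with this $T$. For $0\leq k<N$, let $r_k^2=8^{-k}T/4$. Then $r_k^2\|n(T)\|_2^2\geq1$.

Shift and rescale the interval $[T-2r_k^2,T-r_k^2]\subset[T/2,T]$ to $[0,1]$. By \eqref{scaling}, the new period is at least $\cB\geq32$, the new coupling is at least $g_0$, and the new squared $L^2$ norm is at most $r_k^2\cdot2\cB/T\leq\cB$. Thus \eqref{normal} holds. Since $K\geq1$ and $\al\leq1$, the second condition in \eqref{rare} follows from the first. Proposition \ref{pro:strip} therefore gives a time $t_0\in[T-2r_k^2,T-r_k^2]$ with $r_k^2\|n(t_0)\|_2^2\leq K$.

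By Proposition \ref{pro:mono}, $Q$ drops by at least $\delta_*$ on $[T-2r_k^2,T-r_k^2/4]$. These $N$ intervals have disjoint interiors, so $N\delta_*\leq M$. This contradiction proves \eqref{claim}.

Applying \eqref{claim} with a shifted origin of time, we get $\|n(t)\|_2^2\leq\cB/\min\{t,T_*\}$ for all $t<T_{\max}$. Given $t$, let $r^2=\frac12\min\{t,T_*\}$. Then $r^2\|n\|_2^2\leq\cB$ on $[t-r^2,t]$, and Lemma \ref{lem:Moser}, after rescaling, gives
\[
\|n(t)\|_\infty\leq \frac{C(\cB)}{\min\{t,T_*\}} .
\]
Theorem \ref{thm:local} now yields $T_{\max}=\infty$, and \eqref{bound1}, \eqref{bound2} follow.
\end{proof}

\subsection{Notations}
We write $\|\cdot\|_q$ for the $L^q(\Omega)$ norm and $\lan\cdot,\cdot\ran$ for the $L^2$ pairing. The distance in $\Omega$ is $|x-y|$, and $B_r(x)$ is the corresponding open ball. It is a Euclidean disc when $r\leq L/2$. The second component of $\cS$ is denoted by $\cT$. Its symbol $\xi_1^2/|\xi|^{2+\al}$ is nonnegative, and $u_2=-g\cT n$.

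The measure $d\xi$ on the dual group of $\Omega$ is normalized so that $\|f\|_2^2=\int|\widehat f|^2d\xi$ and $|\widehat f|\leq\|f\|_1$. For this measure,
\begin{equation}\label{count}
\big|\{|\xi_1|\leq\eta,\ |\xi_2|\leq R\}\big|\leq C(\eta+L^{-1})(R+L^{-1}).
\end{equation}
Unless stated otherwise, constants $C$ depend only on $M$. In particular, they do not depend on $g$, $\gamma$, $L$ or $\al\in[0,1]$. We often use the Poincar\'e inequality on discs in the form
\begin{equation}\label{Poincare}
\|f\|_{L^2(B_r)}\leq C(\ep)\,r\,\|\na f\|_{L^2(B_r)}\qquad\text{if } |\{f=0\}\cap B_r|\geq\ep r^2 .
\end{equation}

\section{Velocity Estimates}\label{Sect:Fluid}
Subsection \ref{Sect:Fluid_1} bounds the energy dissipated by the fluid in a horizontal strip. Subsection \ref{Sect:Fluid_2} shows that this energy is large whenever the strip contains a core.

\subsection{Local Energy Estimates}\label{Sect:Fluid_1}
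Let $n$ be a solution on $[0,1]$ obeying \eqref{normal}. Fix $\theta\in C_c^\infty(-8,8)$ with $0\leq\theta\leq1$, $|\theta'|\leq2$ and $\theta=1$ on $[-7,7]$. For a width $w\in(0,1]$ and a height $z$, define
\[
\theta_{w,z}(x)=\theta\Big(\frac{x_2-z}{w}\Big),\qquad E_{w,z}(t)=\big\lan\theta_{w,z}n(t),\cT(\theta_{w,z}n(t))\big\ran\geq0,\qquad \tau_w=\min\Big\{w^2,\frac{w^{3-\al}}{g}\Big\}.
\]
The time $\tau_w$ will be the lifetime of a halo of width $w$. It increases with $w$, and
\begin{equation}\label{tau}
\tau_{2w}\leq8\tau_w,\qquad \frac{w}{\tau_w}=\max\{w^{-1},\,g\,w^{\al-2}\}.
\end{equation}
The first lemma follows the pattern of T. Kato's local smoothing estimate \cite{Kato}. It is a localized form of the potential energy identity used in \cite{HKY}.

\begin{lem}\label{lem:Kato}
If $I\subset[0,1]$ is an interval with $|I|\leq16\tau_w$, then $g\int_IE_{w,z}\,dt\leq Cw$.
\end{lem}

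\begin{lem}\label{lem:drift}
If $I\subset[0,1]$ is an interval with $|I|\leq\kappa\tau_w$, where $0<\kappa\leq1$, then for every $x\in\Omega$,
\[
\int_I\int_{B_{2w}(x)}\big(|u|+|\na c|\big)\,dy\,dt\leq C\kappa^{1/2}w^3 .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:Kato}]
Write $\chi=\theta_{w,z}$. On the torus let $\zeta\leq16w/L$ be the mean of $\chi^2$, and otherwise let $\zeta=0$. Choose $\varphi=\varphi(x_2)$ on $\Omega$ with $\varphi'=\chi^2-\zeta$ and $\varphi(z)=0$. Then $|\varphi|\leq Cw$, $|\varphi'|\leq1$ and $|\varphi''|\leq4/w$. Testing the cell equation with $\varphi$ gives
\[
\frac{d}{dt}\int n\varphi\,dx=-g\lan\chi^2n,\cT n\ran+g\zeta\lan n,\cT n\ran+\int n\varphi''dx+\int n\varphi'\pa_2c\,dx .
\]
By \eqref{IMS}, the first term is at most $-gE_{w,z}+Cgw^{\al-2}$. By \eqref{low} and \eqref{normal}, we have $\lan n,\cT n\ran\leq CM^2+\|n\|_2^2\leq CL$. So the second term, which is present only on the torus, is at most $Cgw\leq Cgw^{\al-2}$. The third term is at most $4M/w$. By Lemma \ref{lem:chem}, the last term equals
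\[
\frac12\iint\big(\varphi'(x_2)-\varphi'(y_2)\big)\,\pa_2\Gamma(x-y)\,n(x)n(y)\,dx\,dy\leq\frac Cw .
\]
In view of \eqref{tau}, we have shown that
\[
\frac{d}{dt}\int n\varphi\,dx+gE_{w,z}\leq\frac{Cw}{\tau_w}.
\]
Since $|\int n\varphi\,dx|\leq Cw$, integration over $I$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:drift}]
Let $\chi=\theta_{w,x_2}$ and $E=E_{w,x_2}$, and let $P$ be the projection onto the frequencies $|\xi|\leq1/w$. We split
\[
\cS n=\cS\big((1-\chi)n\big)+\cS P(\chi n)+\cS(1-P)(\chi n).
\]
On $B_{2w}(x)$ the first two terms are bounded by $Cw^{\al-2}$, by \eqref{far} and \eqref{low} respectively. The symbols satisfy $|\cS(\xi)|^2=|\xi|^{-\al}\cT(\xi)$, so the third term has $L^2$ norm at most $(w^\al E)^{1/2}$. Therefore, by Lemma \ref{lem:Kato} and $g|I|\leq\kappa w^{3-\al}$,
\[
\int_I\int_{B_{2w}(x)}|u|\leq Cg|I|w^\al+Cw^{1+\al/2}\big(g|I|\big)^{1/2}\Big(g\int_IE\,dt\Big)^{1/2}\leq C\kappa^{1/2}w^3 .
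\]
Finally, Lemma \ref{lem:chem} gives $\int_{B_{2w}(x)}|\na c|\leq Cw$, and $|I|\leq\kappa w^2$.
\end{proof}

\subsection{The Energy of a Core}\label{Sect:Fluid_2}
The first part of the next lemma is a non-vanishing argument of the type introduced by E. Lieb \cite{Lieb}. The second part is an anisotropic Nash estimate, related to those in \cite{HKY,KiselevSarsam}.

\begin{lem}\label{lem:core}
For all $M,\Lambda>0$ there are $b,b'\in(0,1)$ with the following property. Let $0\leq f\in H^1(\Omega)$ have mass $M$, put $\la=\|f\|_2^{-1}$, and assume that $\|\na f\|_2\leq\Lambda\|f\|_2^2$ and $\la\leq L/2$. Then there is $x_0\in\Omega$ such that
\begin{equation}\label{core}
\big|\{f\geq b\la^{-2}\}\cap B_\la(x_0)\big|\geq b\la^2 .
\end{equation}
If also $\la\leq b'L$, then every $\chi$ with $0\leq\chi\leq1$, $|\na\chi|\leq2/\la$ and $\chi=1$ on $B_\la(x_0)$ satisfies
\begin{equation}\label{coreE}
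\lan\chi f,\cT(\chi f)\ran\geq b'\la^{\al-2}.
\end{equation}
\end{lem}

\begin{proof}
Replacing $f$ by $\la^2f(\la\,\cdot)$, we may assume $\la=1$. Let $f_1=(f-\frac1{4M})_+$. Then $\|f-f_1\|_2^2\leq1/4$, so $\|f_1\|_2\geq1/2$. Cover $\Omega$ by unit discs $B^i$ with bounded overlap. The H\"older and Sobolev inequalities give
\[
\frac14\leq\sum_i\big|\{f_1>0\}\cap B^i\big|^{1/2}\|f_1\|_{L^4(B^i)}^2\leq C(1+\Lambda^2)\sup_i\big|\{f_1>0\}\cap B^i\big|^{1/2}.
\]
This proves \eqref{core}.

Next, $\|\chi f\|_2^2\geq b^3$, $\|\chi f\|_1\leq M$ and $\|\na(\chi f)\|_2\leq\Lambda+2$. For $R\geq1$ and $\eta>0$, split the frequencies into the sets $\{|\xi|>R\}$, $\{|\xi|\leq R,\,|\xi_1|\leq\eta\}$ and the rest. By \eqref{count},
\[
b^3\leq\frac{(\Lambda+2)^2}{R^2}+CR\,(\eta+L^{-1})+\frac{R^3}{\eta^2}\lan\chi f,\cT(\chi f)\ran .
\]
Choose $R$ large, and then $\eta$ and $b'$ small, so that the first two terms add up to at most $b^3/2$ whenever $L^{-1}\leq b'$. Decreasing $b'$ if necessary, we obtain \eqref{coreE}.
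\end{proof}

\section{Cell Density Estimates}\label{Sect:Cell}
We prove Proposition \ref{pro:strip} in Subsection \ref{Sect:Cell_1}, Proposition \ref{pro:mono} in Subsection \ref{Sect:Cell_2}, and Theorem \ref{thm:long} in Subsection \ref{Sect:Cell_3}. We first record two inequalities in which the flow does not appear. Let $m_s(t)=\int(n(t)-s)_+dx$.

\begin{lem}\label{lem:basic}
There is a universal $C_0\geq1$ such that, for any constant $Y_0\geq L^{-2}$, the function $Y=Y_0+\|n\|_2^2$ satisfies
\begin{equation}\label{L2}
Y'+\|\na n\|_2^2\leq C_0Y^2 .
\end{equation}
If $\omega\geq0$ is bounded with compact support in $(0,\infty)$, and $t_1<t_2$, then
\begin{equation}\label{level}
\int_{t_1}^{t_2}\!\!\int\omega(n)|\na n|^2dx\,dt\leq\int_0^\infty\omega(s)\big[m_s(t_1)-m_s(t_2)+Ms(t_2-t_1)\big]ds .
\end{equation}
In particular, $m_s(t)-Mst$ is nonincreasing in $t$ for every $s\geq0$.
\end{lem}

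\begin{proof}
Let $\beta$ be convex, with $\beta(0)=\beta'(0)=0$ and $\beta''$ bounded. Then $n\beta'(n)-\beta(n)=\int_0^ns\beta''(s)ds\geq0$. Since $\na\cdot u=0$ and $-\de c\leq n$,
\begin{equation}\label{renorm}
\frac{d}{dt}\int\beta(n)+\int\beta''(n)|\na n|^2=\int\big(n\beta'(n)-\beta(n)\big)(-\de c)\leq\int\big(n\beta'(n)-\beta(n)\big)\,n .
\end{equation}
For $\beta(n)=n^2$, the right side is $\|n\|_3^3\leq C\|n\|_2^2(\|\na n\|_2+L^{-1}\|n\|_2)$ with a universal $C$. This gives \eqref{L2}. For $\beta(n)=\int\omega(s)(n-s)_+ds$, the right side is at most $M\int s\,\omega(s)ds$. This gives \eqref{level}. The last claim follows because $\omega$ is arbitrary and $m_s$ is continuous in $s$.
\end{proof}

\subsection{The Halo of an Aggregate}\label{Sect:Cell_1}
Let $n$ be as in Proposition \ref{pro:strip}. We will choose parameters $a\geq1$, $j_0\geq3$, $\ell\geq1$ and $K\geq1$, in this order. In this subsection the constants $C$ may depend on $M,g_0,\delta$, but not on these four parameters.

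Fix a smooth nondecreasing function $H$ with $H=0$ on $(-\infty,0]$ and $H=1$ on $[1,\infty)$. Define
\[
h=F(n):=H\Big(\frac1\ell\log\frac na\Big),\qquad \nu=\frac1\ell\,\mathbf 1_{\{a<n<ae^\ell\}}\frac{|\na n|^2}{n^2}.
\]
The function $h$ marks the halo, and $\nu$ is its dissipation. We have $|nF'(n)|+|n^2F''(n)|\leq C\ell^{-1}\mathbf 1_{\{a<n<ae^\ell\}}$. Hence
\begin{equation}\label{hnu}
|\na h|^2\leq C\nu/\ell,\qquad |F''(n)||\na n|^2\leq C\nu .
\end{equation}
Taking $\omega(s)=s^{-2}\mathbf 1_{(a,ae^\ell)}(s)$ in \eqref{level}, we obtain a logarithmic estimate in the spirit of J. Moser \cite{Moser}:
\begin{equation}\label{budget}
\int_0^1\!\!\int\nu\,dx\,dt\leq\frac1\ell\Big(\frac Ma+M\ell\Big)\leq2M .
\end{equation}
We set $\nu=0$ for $t>1$.

Fix $0\leq\psi\in C_c^\infty(B_1)$ with integral one, and let $\psi_w=w^{-2}\psi(\cdot/w)$. Define the averages of $h$ and their differences by
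\[
A_w(t,x)=\int h(t,y)\,\psi_w(y-x)\,dy,\qquad D_w=A_w-A_{2w}.
\]
Since $\psi_w-\psi_{2w}$ has mean zero, the Poincar\'e inequality and \eqref{hnu} give, for $w\leq1$,
\begin{equation}\label{Dw}
|D_w(t,x)|^2\leq C\int_{B_{2w}(x)}|\na h|^2dy\leq\frac C\ell\int_{B_{2w}(x)}\nu\,dy .
\end{equation}
Also $\int h\,dx\leq|\{n>a\}|\leq M/a$. We now fix $a=a(M)$ so large that
\begin{equation}\label{Alarge}
A_w\leq1/4\qquad\text{for }1/2\leq w\leq1 .
\end{equation}

Next we discard some exceptional times. Let $\Lambda^2=16(C_0+1)/\delta$. Let $G$ be the set of times $t\in(0,1-\delta/4]$ that belong to the set in \eqref{rare} and satisfy
\begin{equation}\label{good}
\|\na n(t)\|_2\leq\Lambda\|n(t)\|_2^2,\qquad \int\nu(t,x)\,dx\leq8M/\delta .
\end{equation}
With $Y=1+\|n\|_2^2$, dividing \eqref{L2} by $Y^2$ gives $\int_0^1\|\na n\|_2^2\,Y^{-2}dt\leq C_0+1$. On the set in \eqref{rare} we have $Y\leq2\|n\|_2^2$. So each condition in \eqref{good} removes a set of measure at most $\delta/4$, the second by \eqref{budget}. It remains to prove that $|G|\leq\delta/4$.

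Let $b,b'$ be given by Lemma \ref{lem:core} for this $\Lambda$. Once $\ell$ is chosen, we take
\begin{equation}\label{K}
K=\max\{ae^\ell/b,\ (b')^{-2}\}.
\end{equation}
For $t\in G$ we then have $\la(t):=\|n(t)\|_2^{-1}\leq b'$, and both parts of Lemma \ref{lem:core} apply to $n(t)$. Let $x(t)$ be the point it provides, and let $z(t)$ be the second coordinate of $x(t)$.

The next lemma finds an edge of the halo far from the core. The one after it shows that such an edge costs dissipation.

\begin{lem}\label{lem:edge}
Given $j_0\geq3$, the following holds if $\ell$ is large enough in terms of $j_0$, $M$ and $\delta$. For every $t\in G$ there is an integer $j\geq j_0$ such that $w=2^j\la(t)$ satisfies $w\leq1/2$ and $D_w(t,x(t))\geq j^{-2}$.
\end{lem}

\begin{lem}\label{lem:cost}
Suppose that $D_w(t,x)\geq\ep>0$, where $0<t\leq1-\delta/4$ and $w\leq1/2$. Then
\[
\int_t^{t+\tau_w}\!\!\int_{B_{2w}(x)}\nu\,dy\,dt'\geq C^{-1}\ep^4\,\tau_w .
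\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{pro:strip}]
Let $G_j$ be the set of $t\in G$ for which the conclusion of Lemma \ref{lem:edge} holds with the index $j$. Fix $j\geq j_0$. For $t\in G_j$, put $w(t)=2^j\la(t)$ and consider the rectangle
\[
\cR(t)=[t,\,t+\tau_{w(t)}]\times[z(t)-2w(t),\,z(t)+2w(t)]
\]
in the variables of time and height. We make a Vitali selection, going through the dyadic ranges of $w(t)$ from the largest to the smallest. This gives countably many disjoint rectangles $\cR(t_i)$, with parameters $w_i,z_i$, such that every $\cR(t)$ meets some $\cR(t_i)$ with $w(t)\leq2w_i$. By disjointness, Lemma \ref{lem:cost} and \eqref{budget},
\begin{equation}\label{sumtau}
\sum_i\tau_{w_i}\leq Cj^8 .
\end{equation}

Suppose that $t\in G_j$, that $\cR(t)$ meets $\cR(t_i)$, and that $w(t)\leq2w_i$. Then
\[
|t-t_i|\leq8\tau_{w_i},\qquad |z(t)-z_i|\leq6w_i,\qquad \la(t)\leq2^{1-j}w_i\leq w_i .
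\]
So $\chi=\theta_{w_i,z_i}$ is admissible in \eqref{coreE}, and $gE_{w_i,z_i}(t)\geq b'g\la(t)^{\al-2}$. We bound the right side in two ways, using first $g\la(t)^{\al-1}\geq g_0$ and then $2-\al\geq1$:
\[
g\la(t)^{\al-2}\geq2^{j-1}g_0\,w_i^{-1},\qquad g\la(t)^{\al-2}\geq2^{j-1}g\,w_i^{\al-2}.
\]
By \eqref{tau}, it follows that
\[
gE_{w_i,z_i}(t)\geq C^{-1}2^j\,\frac{w_i}{\tau_{w_i}} .
\]
By Lemma \ref{lem:Kato} and Chebyshev's inequality, the times $t\in[0,1]$ with $|t-t_i|\leq8\tau_{w_i}$ that satisfy this bound form a set of measure at most $C2^{-j}\tau_{w_i}$. Summing over $i$ and using \eqref{sumtau}, we find that $G_j$ has outer measure at most $Cj^82^{-j}$. Hence
\[
|G|\leq C\sum_{j\geq j_0}j^82^{-j}.
\]
The constant does not depend on $j_0$, $\ell$ or $K$. We choose $j_0$ so that the right side is at most $\delta/4$, then $\ell$ by Lemma \ref{lem:edge}, and then $K$ by \eqref{K}.
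\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:edge}]
We omit the arguments $t$ and $x(t)$. By \eqref{hnu} and \eqref{good}, $\|\na h\|_2\leq C\ell^{-1/2}$. By \eqref{core} and \eqref{K}, $h=1$ on a subset of $B_\la$ of measure at least $b\la^2$. Thus \eqref{Poincare}, applied to $1-h$, and \eqref{Dw} give
\[
1-A_\la\leq C\ell^{-1/2},\qquad |D_w|\leq C\ell^{-1/2}\quad\text{for } w\leq1/2 .
\]
Let $J\geq0$ be the integer with $1/2<2^J\la\leq1$. Choose $\ell$ so that $C(j_0+1)\ell^{-1/2}\leq1/4$. Then $A_{2^j\la}\geq3/4$ for $0\leq j\leq\min\{j_0,J\}$. On the other hand, $A_{2^J\la}\leq1/4$ by \eqref{Alarge}. Hence $J>j_0$, and
\[
\sum_{j=j_0}^{J-1}D_{2^j\la}\geq\frac12>\sum_{j\geq3}\frac1{j^2}.
\]
So $D_{2^j\la}\geq j^{-2}$ for some $j_0\leq j<J$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cost}]
The function $h=F(n)$ solves
\[
\pa_th+\na\cdot\big(h(u+\na c)\big)=\de h-F''(n)|\na n|^2+\big(F(n)-nF'(n)\big)\de c .
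\]
We test this with $(\psi_w-\psi_{2w})(\cdot-x)$. Using $0\leq h\leq1$, $|nF'(n)|\leq C$, \eqref{hnu} and $\|\de c\|_1\leq2M$, we get
\[
|\pa_tD_w(\cdot,x)|\leq\frac C{w^3}\int_{B_{2w}(x)}\big(|u|+|\na c|\big)+\frac C{w^2}+\frac C{w^2}\int_{B_{2w}(x)}\nu .
\]
Let $I=[t,t+\kappa\tau_w]$ with $0<\kappa\leq\delta/4$, so that $I\subset[0,1]$. Write $X=\int_I\int_{B_{2w}(x)}\nu$. By Lemma \ref{lem:drift} and $\tau_w\leq w^2$,
\[
D_w(t',x)\geq\ep-C\kappa^{1/2}-CX/\tau_w\qquad\text{for all } t'\in I .
\]
Note that $\ep\leq1$. Take $\kappa=\kappa_0\ep^2$, with a constant $\kappa_0\leq\delta/4$ so small that $C\kappa^{1/2}\leq\ep/4$. If $CX/\tau_w\geq\ep/4$, the lemma follows. Otherwise $D_w(\cdot,x)\geq\ep/2$ on $I$. Then \eqref{Dw} and $\ell\geq1$ give $X\geq C^{-1}\ep^2|I|=C^{-1}\kappa_0\,\ep^4\tau_w$.
\end{proof}

\subsection{The Concentrated Mass}\label{Sect:Cell_2}
\begin{proof}[Proof of Proposition \ref{pro:mono}]
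\emph{Step 1: monotonicity.} Let $\mu_s(t)=m_s(t)+2Ms(T-t)$. For $t<T$, this function of $s$ is continuous, nonnegative, equal to $M$ at $s=0$, and tends to infinity as $s\to\infty$. So the minimum in \eqref{Q} is attained at some $s(t)$, and $0\leq Q\leq M$. The right derivative in $s$ is nonnegative at $s(t)$, that is,
\begin{equation}\label{area}
\big|\{n(t)>s(t)\}\big|\leq2M(T-t).
\end{equation}
For $t<t'<T$, the last claim of Lemma \ref{lem:basic} gives
\begin{equation}\label{Qdrop}
Q(t')\leq\mu_{s(t)}(t')\leq Q(t)-M\,s(t)\,(t'-t).
\end{equation}
Thus $Q$ is nonincreasing.

The definition of $Q$ is invariant under scaling and time shifts. For the rest of the proof we may therefore assume $r=1$ and $T=2$. Let $d=Q(0)-Q(7/4)$. Fix $R$ with $R^2=\max\{2+4C_0,\,8M/\pi\}$, and put $L_0=2R$.

\emph{Step 2: a core of unit size.} Let $Y=L^{-2}+\|n\|_2^2$. By \eqref{L2}, $(1/Y)'\geq-C_0$. Since $Y(2)\geq1$, we have $Y\geq(1+2C_0)^{-1}\geq2R^{-2}$ on $[0,2]$. Hence $\|n\|_2^2\geq R^{-2}$ there. Since $Y(t_0)\leq K+1$, we also have $Y\leq2(K+1)$ on
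\[
I=[t_0,t_1]\subset[0,3/2],\qquad t_1=t_0+\frac1{2C_0(K+1)} .
\]
Integrating \eqref{L2} gives $\int_I\|\na n\|_2^2\,dt\leq3(K+1)$. So there is $\Lambda=\Lambda(M,K)$ such that $\|\na n\|_2\leq\Lambda\|n\|_2^2$ on a set $I'\subset I$ with $|I'|\geq|I|/2$. At these times \eqref{core} applies, with $(2K+2)^{-1}\leq\la^2\leq R^2$. We obtain $b_1=b_1(M,K)>0$ and points $x(t)$ such that
\begin{equation}\label{unitcore}
\big|\{n(t)\geq b_1\}\cap B_R(x(t))\big|\geq b_1\qquad\text{for } t\in I' .
\end{equation}

\emph{Step 3: the drop.} Let $\sigma>4d/M$ be arbitrary. It suffices to bound $\sigma$ below in terms of $M$ and $K$, so we may assume $\sigma<b_1$. By \eqref{Qdrop} with $t'=7/4$, we have $s(t)\leq4d/M<\sigma$ for $t\leq3/2$. Hence \eqref{area} gives
\begin{equation}\label{smallhalo}
\big|\{n(t)>\sigma\}\big|\leq4M\leq\tfrac12|B_R|\qquad\text{for } t\in I .
\end{equation}
For $s\geq\sigma$ we have $m_s(t_0)\leq m_{s(t_0)}(t_0)$, so $\mu_s(t_0)\leq Q(t_0)+4Ms$. We also have $\mu_s(t_1)\geq Q(t_1)\geq Q(t_0)-d\geq Q(t_0)-Ms$. Therefore
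\begin{equation}\label{flux}
m_s(t_0)-m_s(t_1)+Ms|I|\leq\mu_s(t_0)-\mu_s(t_1)\leq5Ms .
\end{equation}
Let $\ell_\sigma=\log(b_1/\sigma)$ and $f=\min\{(\log(n/\sigma))_+,\,\ell_\sigma\}$. By \eqref{level} with $\omega(s)=s^{-2}\mathbf 1_{(\sigma,b_1)}(s)$, and by \eqref{flux},
\[
\int_I\|\na f\|_2^2\,dt\leq5M\ell_\sigma .
\]
For $t\in I'$, the function $f$ vanishes on at least half of $B_R(x(t))$ by \eqref{smallhalo}. By \eqref{unitcore}, it equals $\ell_\sigma$ on a subset of that disc of measure at least $b_1$. So \eqref{Poincare} gives $b_1\ell_\sigma^2\leq CR^2\|\na f(t)\|_2^2$. Integrating over $I'$, we find
\[
\tfrac12|I|\,b_1\ell_\sigma^2\leq5CR^2M\ell_\sigma .
\]
Thus $\ell_\sigma\leq C(M,K)$, that is, $\sigma\geq\sigma_0(M,K)>0$. The proposition holds with $\delta_*=M\sigma_0/4$.
\end{proof}

\subsection{Long-time Behavior and Optimality}\label{Sect:Cell_3}
\begin{proof}[Proof of Theorem \ref{thm:long}]
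(a) Fix $\ep,\delta\in(0,1)$ and let $g_0=g\ep^{1-\al}$. Rescale $[0,T]$ to $[0,1]$. If $\|n(t)\|_2\geq\ep$, then the rescaled squared norm is at least $T\ep^2$, and the P\'eclet number is at least $g_0$. By Proposition \ref{pro:strip},
\[
\big|\{t\leq T:\ \|n(t)\|_2\geq\ep\}\big|\leq\delta T\qquad\text{once } T\ep^2\geq K(M,g_0,\delta).
\]
Since $\sup_{t\geq0}\|n(t)\|_2<\infty$ by Theorems \ref{thm:main} and \ref{thm:local}, the claim follows.

For (b) and (c), let $\bar x(t)$ be the center of mass, and let $V=\int|x-\bar x|^2n\,dx$. If $V$ is finite initially, it stays finite, because $\int n|u+\na c|^2dx$ is locally bounded in time. We have
\[
\int n|u|^2dx\leq C(M,\al)\,g^2\|n\|_\infty^{2-\al}.
\]
For $\al=0$ this follows from $\|u\|_2\leq g\|n\|_2$. For $0<\al<2$, the kernel of $\cS$ is bounded by $C|x|^{\al-2}$, which gives $\|u\|_\infty\leq Cg\|n\|_\infty^{1-\al/2}$. With $v_M=\frac{M^2}{2\pi}-4M>0$, the virial identity yields
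\begin{equation}\label{virial}
V'=-v_M+2\int n\,u\cdot(x-\bar x)\,dx\leq-v_M+Cg\|n\|_\infty^{1-\al/2}V^{1/2}.
\end{equation}
In the rest of the proof, constants may also depend on $\al$ and on the assumed bounds, and in (b) on the solution.

(b) Suppose that $\|n(t)\|_\infty\leq C/t$ for $t\geq1$. Pick $q\in(1/2,1)$ with $q\leq1-\al/2$. Then \eqref{virial} gives first $V^{1/2}\leq Ct^{1-q}$, and then $V'\leq-v_M+Ct^{1-2q}$. So $V$ becomes negative, which is impossible.

(c) Suppose that the bound holds. By Theorem \ref{thm:local} and \eqref{scaling}, every solution of mass $M$ with coupling $g_r=gr^{\al-1}$ exists up to time $t_0/r^2$ and satisfies $\|n(t)\|_\infty\leq C/t$. Fix a compactly supported datum and a time $t_1>V(0)/v_M$. As $r\to0$, we have $g_r\to0$ and $t_0/r^2\to\infty$. Since $t^{\al/2-1}$ is integrable at zero, \eqref{virial} shows that $V$ is bounded on $[0,t_1]$ uniformly in small $r$. It then gives $V(t_1)\leq V(0)-v_Mt_1+O(g_r)$. This is negative for small $r$, a contradiction.
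\end{proof}

\appendix
\section{}
\subsection{Miscellaneous}
\begin{lem}[Chemical gradient estimates]\label{lem:chem}
We have $\na c=\na\Gamma*n$, where $\na\Gamma$ is odd and $|\na\Gamma(x)|\leq C(|x|^{-1}+L^{-1})$ with a universal $C$. Moreover, $-\de c\leq n$ and $\|\de c\|_1\leq2M$.
\end{lem}

\begin{proof}
Let $W_s$ be the heat kernel of $\Omega$. Then $\na\Gamma=\int_0^\infty e^{-\gamma s}\na W_s\,ds$. By the Gaussian bounds, the times $s\leq L^2$ contribute at most $C/|x|$. For $s\geq L^2$, the nonzero periodic modes decay exponentially in $s/L^2$ and contribute at most $C/L$. On the cylinder there remains the zero mode, which contributes at most
\[
\frac1L\int_0^\infty\frac{|x_2|}{2s}\,\frac{e^{-x_2^2/4s}}{\sqrt{4\pi s}}\,ds\leq\frac1{2L}.
\]
Finally, $n+\de c$ equals $\gamma c$, or zero, or the mean of $n$. In each case it is nonnegative with integral at most $M$.
\end{proof}

\begin{lem}\label{lem:Moser}
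If $L\geq1$ and a solution satisfies $\|n\|_2^2\leq\cB$ on $[0,1]$, then $\|n(1)\|_\infty\leq C(\cB)$.
\end{lem}

\begin{proof}
We use Moser's iteration, with constants depending on $\cB$. Let $q\geq2$ and $f=n^{q/2}$. Since $n$ is bounded at positive times, \eqref{renorm} applies to $\beta(n)=n^q$ and gives
\[
\frac d{dt}\|f\|_2^2+2\|\na f\|_2^2\leq q\|n\|_2\|f\|_4^2 .
\]
By the inequality $\|f\|_4^2\leq C\|f\|_2\|f\|_{H^1}$, we get $\frac d{dt}\|f\|_2^2+\|f\|_{H^1}^2\leq Cq^2\|f\|_2^2$. For $k\geq1$, let $t_k=\frac12-2^{-k}$ and $X_k=\int_{t_k}^1\int n^{2^k}dx\,dt$. Taking $q=2^k$ and cutting off in time between $t_k$ and $t_{k+1}$, we obtain
\[
X_{k+1}\leq C\sup_{[t_{k+1},1]}\|f\|_2^2\int_{t_{k+1}}^1\|f\|_{H^1}^2dt\leq(C8^kX_k)^2 .
\]
Since $X_1\leq\cB$, it follows that $\sup_kX_k^{2^{-k}}\leq C(\cB)$. This bounds $n$ on $[1/2,1]\times\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
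Here constants may depend on all the parameters. The linear map $n\mapsto u+\na c$ is bounded from $L^1\cap L^4$ to $L^4+L^\infty$. For $\na c$, and for $u$ when $\al>0$, this holds because the kernels lie in $L^1+L^\infty$. For $u$ when $\al=0$, it is the Calder\'on-Zygmund theorem. Hence $n(u+\na c)$ is given by a bounded bilinear map from $L^1\cap L^4$ to $L^1\cap L^2$. For $t\leq1$, the operator $\na e^{t\de}$ maps $L^1\cap L^2$ to $L^1\cap L^4$ with norm at most $Ct^{-3/4}$. So the Duhamel map is a contraction on a time interval that depends on the datum only through $\|n_{\mathrm{in}}\|_{L^1\cap L^4}$. Smoothness follows from the usual parabolic bootstrap, nonnegativity from the maximum principle, and conservation of mass from the Duhamel formula.
\end{proof}

\subsection{Fourier Multipliers}
The last estimate below is a form of the IMS localization formula, see \cite{CFKS}.

\begin{lem}
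Let $0\leq\al\leq1$ and $f\in L^1\cap L^2(\Omega)$. Let $0\leq\chi\leq1$ satisfy $|\na\chi|\leq2/w$. Then, with a universal $C$,
\begin{align}
\int_{|\xi|\leq R}|\cS(\xi)|\,d\xi&\leq CR^{2-\al}\qquad\text{for } R>0,\label{low}\\
|\cS f(x)|&\leq C\operatorname{dist}(x,\operatorname{supp}f)^{\al-2}\|f\|_1,\label{far}\\
\big|\lan\chi^2f,\cT f\ran-\lan\chi f,\cT(\chi f)\ran\big|&\leq Cw^{\al-2}\|f\|_1^2 .\label{IMS}
\end{align}
\end{lem}

\begin{proof}
Write $\cS=\sum_k\cS_k$ by means of a smooth radial dyadic partition of unity, with $\cS_k$ supported in $2^{k-1}\leq|\xi|\leq2^{k+1}$. On the cylinder and the torus, every frequency with $|\xi|<2\pi/L$ has $\xi_1=0$, and the symbol vanishes there. So only the pieces with $2^kL\geq1$ are present. By \eqref{count}, each of them satisfies $\int|\cS_k(\xi)|d\xi\leq C2^{k(2-\al)}$. This gives \eqref{low}.

The kernel $\mathcal K_k$ of $\cS_k$ is the periodization of $2^{k(2-\al)}\Phi(2^kx)$, where $\Phi$ is an even Schwartz function with seminorms bounded uniformly in $\al$. Since $2^kL\geq1$,
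\[
\sum_k|\mathcal K_k(x)|\leq C\sum_k2^{k(2-\al)}(1+2^k|x|)^{-3}\leq C|x|^{\al-2}.
\]
This gives \eqref{far}. Let $\mathcal K_k^{(2)}$ be the second component of $\mathcal K_k$. Since it is even,
\[
\lan\chi^2f,\cT f\ran-\lan\chi f,\cT(\chi f)\ran=\frac12\sum_k\iint\mathcal K_k^{(2)}(x-y)\big(\chi(x)-\chi(y)\big)^2f(x)f(y)\,dx\,dy .
\]
Now \eqref{IMS} follows from $|x-y|^{\al-2}\min\{1,4|x-y|^2/w^2\}\leq4w^{\al-2}$.
\end{proof}

\end{document}
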